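\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oo}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\bR}{{\bf R}}
\newcommand{\cU}{{\cal U}}
\newtheorem{theor}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Twisting cocycles in the tensor bialgebra\\[4pt]
from a single recursion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}
\begin{center}
{\bf Abstract}
\end{center}
{\footnotesize
We give a short proof of Mudrov's theorem that a twisting cocycle of the
tensor bialgebra $T(\bR)$ exists and is unique for every choice of invertible
components $\Phi^{1,k}$. The twisting equation forces a first-order recursion
on the components of $\Phi$, which gives uniqueness. Its two sides then obey
that same recursion, which gives existence. No auxiliary cochain is needed.
As an application we characterize the cocycles that lie in the subbialgebra of
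$R$-symmetric tensors and recover Mudrov's fusion procedure.}
\vspace{0.2in}

\section{Introduction}

A Drinfeld twist \cite{D} changes the coproduct of a bialgebra by conjugation
with a solution of a non-linear cocycle equation. Explicit solutions are
scarce, and many of them come from factorization properties such as those used
by Reshetikhin \cite{R}. Mudrov \cite{M} proposed to solve the equation first
in the tensor bialgebra $T(\bR)$ of an associative unital ring $\bR$, which
receives a homomorphism from every bialgebra represented in $\bR$. His main
result, Theorem~1 of \cite{M}, describes all twisting cocycles of $T(\bR)$: the
components $\Phi^{1,k}$ are arbitrary invertible tensors, and they determine
the rest.

We know of two earlier routes to this theorem. The original one solves the
component equations whose middle index is $1$. The resulting recursion involves
two unknown components, one of them inverted, and the remaining equations are
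reached by an induction with three expansions and several divisions. A shorter
route is contained in Theorem~3 of Kulish and Mudrov \cite{KM} and its proof,
although it is stated there for another purpose. One builds auxiliary tensors
$\Omega^n$, the total twists of Maillet and Sanchez de Santos \cite{MS}, and
checks that the coboundary $\Omega^{m+k}(\Omega^m\oo\Omega^k)^{-1}$ is a
solution with the prescribed components. A separate induction then shows that
every solution is such a coboundary.

The proof below needs neither the tensors $\Omega^n$ nor the coboundary
formula. It solves the equations whose {\em first} index is $1$. The recursion
so obtained involves one unknown component and inverts only the given data, and
it serves for both uniqueness and existence. All that has to be checked is one
cancellation and one commutation.

The equations with first index $1$ are themselves familiar. They drive the
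induction in \cite{KM}, and Garc\'{\i}a Iglesias and S\'anchez
\cite[Section 3]{GS} use them to compute a given Hopf cocycle of a pre-Nichols
algebra from its values with a generator in the first argument. Our point is
that in $T(\bR)$ the recursion also proves the full cocycle equation. The
pattern is that of the classical inductive proof, going back to Grassmann, that
addition of natural numbers is associative.

Section 2 fixes the notation. Section 3 contains the theorem and its complete
proof, which uses no outside result. Section 4 applies the recursion to
cocycles in subbialgebras, and Section 5 relates it to the formula of
\cite{KM}.

\section{Bialgebra $T(\bR)$}

Let $\bR$ be an associative algebra with unit $e$ over a field ${\bf K}$.
Following \cite{M}, we call it a ring; its dimension plays no role. An element
of $T(\bR)$ is a sequence $z=(z^n)_{n\geq0}$ with $z^n\in\bR^{\oo n}$, where
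$\bR^{\oo0}={\bf K}$, and sequences are multiplied componentwise. Tensor powers
of $T(\bR)$ are also understood componentwise, as they are implicitly in
\cite{M}. Thus $\Phi\in T(\bR)\oo T(\bR)$ is an arbitrary family
$$\Phi^{m,k}\in\bR^{\oo m}\oo\bR^{\oo k}=\bR^{\oo(m+k)},\qquad m,k\geq0,$$
and $\Phi$ is invertible when all its components are. The coproduct and the
counit are
$$\Delta(z)^{m,k}=z^{m+k},\qquad \ve(z)=z^0.$$

We identify $z\in\bR^{\oo n}$ with $z\oo e\oo\dots\oo e$ in every higher tensor
power, write $1$ for all the units, and denote inverses by a bar. The shift
$s(z)=e\oo z$ is a unital ring homomorphism compatible with these
identifications. Tensors that occupy disjoint places commute, so that
\begin{equation}
x\,s^p(y)=s^p(y)\,x\qquad\mbox{for }x\in\bR^{\oo p}\mbox{ and every }y.
\label{comm}
\end{equation}

\section{Twisting equation in $T(\bR)$}

The twisting equation and its normalization are
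\begin{equation}
(\Delta\oo id)(\Phi)\,\Phi_{12}=(id\oo\Delta)(\Phi)\,\Phi_{23},\qquad
(\ve\oo id)(\Phi)=(id\oo\ve)(\Phi)=1.
\label{TE}
\end{equation}
As in \cite{M}, solutions are always taken to be normalized. By the definition
of $\Delta$ and $\ve$, conditions (\ref{TE}) say that, for all $m,n,k\geq0$,
\begin{equation}
\Phi^{m+n,k}\,\Phi^{m,n}=\Phi^{m,n+k}\,s^m(\Phi^{n,k})
\label{TE1}
\end{equation}
and $\Phi^{0,k}=\Phi^{m,0}=1$.

\begin{theor}[Mudrov]
\label{main}
Let $a_k\in\bR\oo\bR^{\oo k}$, $k\geq1$, be arbitrary invertible elements.
Then (\ref{TE}) has exactly one solution $\Phi\in T(\bR)\oo T(\bR)$ with
$\Phi^{1,k}=a_k$ for all $k\geq1$. This solution is invertible.
\end{theor}

\noindent{\em Proof.} Put $a_0=1$. For a solution with the prescribed
components, equation (\ref{TE1}) with the indices $(1,m,k)$ reads
$\Phi^{m+1,k}a_m=a_{m+k}\,s(\Phi^{m,k})$. Hence
\begin{equation}
\Phi^{0,k}=1,\qquad \Phi^{m+1,k}=a_{m+k}\,s(\Phi^{m,k})\,\bar a_m,
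\label{rec}
\end{equation}
and there is at most one solution.

Now define $\Phi$ by (\ref{rec}). Then $\Phi^{1,k}=a_k$, and by induction on
$m$ each $\Phi^{m,k}$ is an invertible element of $\bR^{\oo(m+k)}$, with
$\Phi^{m,0}=1$. Fix $n$ and $k$, and let $A_m$ and $B_m$ be the left and right
sides of (\ref{TE1}). We have $A_0=\Phi^{n,k}=B_0$, and (\ref{rec}) gives
\begin{align*}
A_{m+1}&=a_{m+n+k}\,s(\Phi^{m+n,k})\,\bar a_{m+n}\cdot
         a_{m+n}\,s(\Phi^{m,n})\,\bar a_m
       &&=a_{m+n+k}\,s(A_m)\,\bar a_m,\\
B_{m+1}&=a_{m+n+k}\,s(\Phi^{m,n+k})\,\bar a_m\cdot s^{m+1}(\Phi^{n,k})
       &&=a_{m+n+k}\,s(B_m)\,\bar a_m.
\end{align*}
The second line uses (\ref{comm}) for $\bar a_m\in\bR^{\oo(m+1)}$. Therefore
$A_m=B_m$ for all $m$.
\hfill$\square$

\medskip
Every invertible solution has invertible components $\Phi^{1,k}$, so
(\ref{rec}) produces all the twisting cocycles of $T(\bR)$.

\section{Twisting of subbialgebras}

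For applications one wants $\Phi$ to lie in the tensor square of a given
subbialgebra. Fix an invertible $R\in\bR^{\oo2}$, and let $\tau_i$ exchange the
places $i$ and $i+1$. Call a tensor $z$ {\em symmetric at $i$} if
$$R_{i,i+1}\,z=\tau_i(z)\,R_{i,i+1}.$$
This property is preserved by products and inverses, and it holds whenever $z$
has the unit in both places $i$ and $i+1$. If $z$ is symmetric at $i$, then
$s(z)$ is symmetric at $i+1$.

Let $\cU\subset T(\bR)$ consist of the sequences whose $n$-th component is
symmetric at all $i$ with $0<i<n$. This is the subbialgebra of \cite{M,KM},
dual to the bialgebra of Faddeev, Reshetikhin and Takhtajan \cite{FRT} when
$\bR$ is a matrix ring. The inclusion $\Phi\in\cU\oo\cU$ means that every
$\Phi^{m,k}$ is symmetric at all $i\neq m$ with $0<i<m+k$. A criterion in terms
of the tensors $\Omega^n$ is given in \cite{KM}. The following one is stated
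directly in terms of the data $a_k$.

\begin{theor}
\label{sub}
The cocycle of Theorem~\ref{main} belongs to $\cU\oo\cU$ if and only if, for
all $k\geq1$,
\begin{enumerate}
\item[(i)] $a_k$ is symmetric at every $i$ with $2\leq i\leq k$;
\item[(ii)] $a_{k+1}\,s(a_k)\,\bar a_1$ is symmetric at $1$.
\end{enumerate}
\end{theor}

\noindent{\em Proof.} The tensors in (i) and (ii) are $\Phi^{1,k}$ and
$\Phi^{2,k}$, so the conditions are necessary. For the converse we use
induction on $m$, the case of $\Phi^{0,k}=1$ being trivial. Consider
$\Phi^{m+1,k}$ and an index $i\neq m+1$ with $1\leq i\leq m+k$.

If $i\geq2$, all three factors in (\ref{rec}) are symmetric at $i$. For
$a_{m+k}$ this is (i), and for $s(\Phi^{m,k})$ it follows from the induction
hypothesis. For $\bar a_m$ it follows from (i) when $i\leq m$, and it is
automatic when $i\geq m+2$.

If $i=1$, then $m\geq1$, and (\ref{TE1}) with the indices $(2,m-1,k)$ gives
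$$\Phi^{m+1,k}=\Phi^{2,m-1+k}\,s^2(\Phi^{m-1,k})\,\bar\Phi^{2,m-1}.$$
The outer factors are symmetric at $1$ by (ii) and $\Phi^{2,0}=1$. The middle
factor has the unit in the first two places.
\hfill$\square$

\medskip
The fusion procedure of \cite{M} is a special case. Take an invertible
$F\in\bR^{\oo2}$ and put $a_k=F_{12}F_{13}\cdots F_{1,k+1}$. For
$2\leq i\leq k$, only the two adjacent factors $F_{1i}F_{1,i+1}$ involve the
places $i$ and $i+1$. So (i) is equivalent to its case $k=2$, which is
\begin{equation}
R_{23}F_{12}F_{13}=F_{13}F_{12}R_{23}.
\label{f1}
\end{equation}
Since $F_{2j}$ commutes with $F_{1l}$ for $3\leq j<l$, we also have
$$a_{k+1}\,s(a_k)\,\bar a_1=\prod_{j=3}^{k+2}
  \bigl(F_{12}F_{1j}F_{2j}\bar F_{12}\bigr),$$
with $j$ increasing from left to right. So (ii) is equivalent to its case
$k=1$, which is
\begin{equation}
\tilde R_{12}F_{13}F_{23}=F_{23}F_{13}\tilde R_{12},
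\qquad \tilde R=\bar F_{21}RF.
\label{f2}
\end{equation}
Thus the cocycle generated by $F$ lies in $\cU\oo\cU$ exactly when Mudrov's
conditions (\ref{f1}) and (\ref{f2}) hold.

\section{Discussions}

The coboundary formula of \cite{KM} is not used above, but it can be read off
from the recursion. Put $\Omega^0=1$ and $\Omega^{m+1}=a_m\,s(\Omega^m)$. The
tensors $\Omega^{m+k}\,s^m(\bar\Omega^k)\,\bar\Omega^m$ satisfy (\ref{rec}),
so they coincide with $\Phi^{m,k}$. The argument of \cite{KM} is already short,
and the saving over it is a specific one: the auxiliary sequence and the closed
formula drop out, and the relation that gives uniqueness also gives the
construction and its verification.

We have treated only the part of \cite{M} that concerns $T(\bR)$ and its
subbialgebras $\cU$. The twists of inhomogeneous Lie algebras constructed there
and their bicrossproduct structure are outside the scope of this paper.

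\end{document}
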